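\documentclass{amsart}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dF}{d_{\mathcal F}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Mass}{\mathbf{M}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Persistence of Hodge eigenvalues under intrinsic flat convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every eigenvalue of the Hodge Laplacian of a closed oriented Riemannian manifold reappears, with its multiplicity and up to a small error, on every closed oriented manifold that is nearby in the intrinsic flat distance and does not have much larger volume. The error estimate is optimal. It implies that eigenvalues are upper semicontinuous in all degrees, with a linear rate. We then determine exactly which sequences occur as limits of the positive spectra under intrinsic flat convergence to a manifold without loss of volume. When the limit is an arbitrary integral current space, we prove semicontinuity in all degrees, for an energy defined by the John ellipsoids of its tangent spaces.
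\end{abstract}

\maketitle

\section{Introduction}

The spectrum of the Laplace operator is an invariant of a Riemannian manifold, and one would like to know how much of it survives when the manifold is approximated in a weak sense. Fukaya proved that the eigenvalues on functions are upper semicontinuous under measured Gromov--Hausdorff convergence, and continuous if curvature and diameter are bounded \cite{Fuk}. Cheeger and Colding obtained continuity under a lower Ricci bound \cite{CC}. Less is known for differential forms. Dodziuk showed continuity under uniform convergence of the metric tensors \cite{Dod}, and Honda treated one-forms on noncollapsing manifolds with bounded Ricci curvature \cite{Hon}.

We will assume no curvature bound, and use the intrinsic flat distance $\dF$ of Sormani and Wenger \cite{SW}. We say that $M_i\to M$ \emph{without loss of volume} if $\dF(M_i,M)\to0$ and $\Vol(M_i)\to\Vol(M)$. Portegies proved that in this case the eigenvalues on functions satisfy $\limsup_i\lambda_k(M_i)\le\lambda_k(M)$ \cite[Theorem 1.1]{Por}. He also gave examples in which the inequality is strict, or fails because volume is lost. Jauregui, Perales and Portegies later proved an analogous result for the capacity \cite{JPP}. To our knowledge, it has remained open whether the eigenvalues of $M$ are approximated at all, whether there is a rate, and what happens for forms.

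Unless stated otherwise, manifolds are smooth, closed, connected, oriented and of dimension $n$. We write $\lambda^p_1\le\lambda^p_2\le\dots$ for the eigenvalues of the Hodge Laplacian on $p$-forms, zero included, and $0<\mu^p_1\le\mu^p_2\le\dots$ for those on coexact $p$-forms. Thus the eigenvalues in \cite{Por} are the $\mu^0_k=\lambda^0_{k+1}$. Eigenvalues are always counted with multiplicity. We set
\[
\eps(M,N):=\dF(M,N)+\max\{\Vol(N)-\Vol(M),0\}.
\]
Our first main result is the following.

\begin{theorem}\label{th:main}
Let $\lambda$ be an eigenvalue of multiplicity $m$ of the Hodge Laplacian on the $p$-forms of a Riemannian manifold $M$. There is a constant $C=C(M,\lambda)$ such that, for every Riemannian manifold $N$ and all $a,b\in(0,1]$ with
\begin{equation}\label{eq:ab}
ab\ge C\,\eps(M,N),
\end{equation}
the Hodge Laplacian on the $p$-forms of $N$ has at least $m$ eigenvalues in $(\lambda-a,\lambda+b)$. The same statement holds for coexact $p$-forms.
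\end{theorem}

Up to the constant, condition \eqref{eq:ab} is optimal for all small $a$ and $b$, in every degree and every dimension $n\ge2$ (Proposition \ref{pr:sharp}). The choice $a=b$ shows that each eigenvalue of $M$ is reproduced on $N$ up to $O(\eps(M,N)^{1/2})$. Keeping $a$ fixed gives a linear bound from above, in which the volume of $N$ can be left unrestricted.

\begin{corollary}\label{co:upper}
Given $M$, $p$ and $k$, there are $C,\eps_0>0$ such that every $N$ with $\dF(M,N)\le\eps_0$ satisfies
\[
\lambda^p_k(N)\le\lambda^p_k(M)+C(\eps+\eps^2),\qquad \eps=\eps(M,N).
\]
In particular, $\limsup_i\lambda^p_k(M_i)\le\lambda^p_k(M)$ if $M_i\to M$ without loss of volume.
\end{corollary}

So convergence without loss of volume can add eigenvalues, but it cannot move or remove any. Our second result says that this is the only restriction, apart from the symmetries that every Hodge spectrum has.

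\begin{theorem}\label{th:limits}
Let $M$ have dimension $n\ge2$. For $p=0,\dots,n-1$, let $(\nu^p_k)_{k\ge1}$ be a nondecreasing sequence in $[0,\infty)$. There are manifolds $M_i\to M$ without loss of volume such that $\mu^p_k(M_i)\to\nu^p_k$ for all $p$ and $k$ if and only if
\begin{enumerate}
\item[(a)] every $\lambda<\sup_k\nu^p_k$ occurs in $(\nu^p_k)_k$ at least as often as in $(\mu^p_k(M))_k$;
\item[(b)] $\nu^p_k=\nu^{n-1-p}_k$ for all $p$ and $k$;
\item[(c)] if $n=4j+1$, then $\nu^{2j}_{2k-1}=\nu^{2j}_{2k}$ for all $k$.
\end{enumerate}
The $M_i$ can be chosen diffeomorphic to $M$ and convergent to $M$ in the Gromov--Hausdorff sense as well.
\end{theorem}

An intrinsic flat limit of manifolds is in general only an integral current space $X$, whose tangent spaces are normed. In Section \ref{se:singular} we define min-max values $\lambda^p_k(X)$ from the John ellipsoids of these norms. They are the usual eigenvalues when $X$ is a manifold.

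\begin{theorem}\label{th:singular}
Suppose that manifolds $M_i$ converge in the intrinsic flat sense to a nonzero integral current space $X=(X,d,T)$, and that $\Vol(M_i)\to\Mass(T)$. Then $\limsup_i\lambda^p_k(M_i)\le\lambda^p_k(X)$ for all $p$ and $k$.
\end{theorem}

For $p=0$, our energy is at most the Finsler energy in \cite[Theorem 7.3]{Por}, and the two differ when the tangent norms are not Euclidean. Theorem \ref{th:singular} therefore sharpens that result for sequences of closed manifolds. For singular limits we prove only this upper bound, and we do not treat approximating spaces that are singular or have boundary, which \cite{Por} allows.

As in \cite{Por}, we transplant test objects by Lipschitz extension in a common metric space. To control the Hodge star, we use the convergence of the volumes as an almost-equality case in a determinant inequality. Bounding volumes by a decomposition of the identity and coordinatewise Lipschitz extension is an idea of Burago and Ivanov \cite{BI1,BI2,Iva}. The additional point here is that the first-order change of the metric is, up to a quadratic error, the pullback of a fixed $n$-form, so that the flat distance controls it linearly. The passage to eigenvalues is a Kato--Temple argument \cite{Kato}. Theorem \ref{th:limits} is related to the prescription results of Colin de Verdi\`ere, Guerini and Jammes \cite{CdV,Gue,Jam}, where the geometry is not required to stay near a given one. Our construction is a variant of their dumbbells (see also \cite{AT}), and we estimate it by gluing primitives as in \cite{Dod,McG}.

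The paper is arranged as follows. Section \ref{se:background} collects preliminaries. In Section \ref{se:transplant} we transplant forms, and in Section \ref{se:persist} we prove Theorem \ref{th:main} and its corollary. Sections \ref{se:limits} and \ref{se:singular} contain the proofs of Theorems \ref{th:limits} and \ref{th:singular}. In Section \ref{se:examples} we show by examples that the rates are optimal. A weighted Poincar\'e inequality is proved in the appendix.

\section{Background}\label{se:background}

\subsection{The intrinsic flat distance}
An $n$-current $T$ on a complete metric space $Z$ acts on tuples of Lipschitz functions, the first of which is bounded \cite{AK}. It satisfies
\[
|T(f_0,\dots,f_n)|\le\prod_{j\ge1}\Lip(f_j)\int|f_0|\,d\|T\|,
\]
the mass measure $\|T\|$ being the least measure with this property, and $\Mass(T)=\|T\|(Z)$. The boundary is given by $\partial T(f_1,\dots,f_n)=T(1,f_1,\dots,f_n)$. A manifold $M$ defines the current $\llbracket M\rrbracket(f_0,\dots,f_n)=\int_Mf_0\,df_1\wedge\dots\wedge df_n$.

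The distance $\dF(M,N)$ is the infimum of $\Mass(U)+\Mass(V)$ over all distance-preserving embeddings of $M$ and $N$ into a complete space $Z$ and all integral currents with $\llbracket N\rrbracket-\llbracket M\rrbracket=U+\partial V$. A convergent sequence and its limit can be embedded in a single $Z$ so that the currents converge weakly \cite[Theorem 4.2]{SW}.

For the examples we need a variant of an estimate of Lakzian and Sormani \cite{LS}.

\begin{lemma}\label{le:flat}
Let $g,g'$ be metrics on $M$ and let $W\subset M$ be a smooth compact domain. If $g'\le g$ on $W$ and $|d_g-d_{g'}|\le\eta$ on $W\times W$, then the intrinsic flat distance between $(M,g)$ and $(M,g')$ is at most
\[
\Vol_g(M\setminus W)+\Vol_{g'}(M\setminus W)+C(n)\,\eta\,\big(\Vol_g(W)+\Vol_g(\partial W)\big).
\]
\end{lemma}

\begin{proof}
The formula $d(x,y')=\inf_{w\in W}(d_g(x,w)+\eta+d_{g'}(w,y))$ extends $d_g$ and $d_{g'}$ to a metric on two disjoint copies of $M$. Embedding this space in $\ell^\infty$, we get distance-preserving maps $\iota,\iota'$ with $\|\iota-\iota'\|\le\eta$ on $W$. The homotopy $H(x,t)=(1-t)\iota(x)+t\iota'(x)$ does not increase $g$-lengths in $W$ and is $\eta$-Lipschitz in $t$. Take $V=\pm H_\#\llbracket W\times[0,1]\rrbracket$. Then $U$ consists of $H_\#\llbracket\partial W\times[0,1]\rrbracket$ and the two copies of $M\setminus W$, and the estimate follows.
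\end{proof}

\subsection{The Hodge Laplacian}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ inner product and norm, and $\delta$ for the codifferential. The positive spectrum in degree $p$ is the union of the $\mu^p_k$ and the $\mu^{p-1}_k$, and the Hodge star gives $\mu^p_k=\mu^{n-1-p}_k$. If $n=4j+1$, then $*d$ is skew-adjoint and injective on coexact $2j$-forms and commutes with the Laplacian, so every $\mu^{2j}_k$ has even multiplicity.

A coexact form $\omega$ has the least norm among the $L^2$ primitives of $d\omega$. On a compact manifold with boundary, an exact $L^2$ form has a primitive in $H^1$ that depends on it linearly and boundedly, and the same holds under relative boundary conditions \cite{Sch}.

Let $P$ be the orthogonal projection onto exact forms. If $\alpha,\beta,d\alpha,\delta\beta\in L^2$, then
\begin{equation}\label{eq:glue}
w:=(1-P)\alpha+P\beta\quad\text{satisfies}\quad dw=d\alpha,\quad\delta w=\delta\beta,\quad\|w-\alpha\|\le\|\beta-\alpha\|.
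\end{equation}
In particular $w\in H^1$.

\subsection{A determinant inequality}
In Euclidean spaces we identify vectors with covectors, and $|A|$ is the Hilbert--Schmidt norm.

\begin{lemma}\label{le:det}
Let $E,E'$ be oriented Euclidean $n$-spaces. Let $u_j\in E'$ be unit vectors and $c_j>0$, with $\sum c_j\,u_j\otimes u_j=\mathrm{Id}$. Let $\xi_j\in E$ with $|\xi_j|\le1$, and put $Av=\sum c_j\langle\xi_j,v\rangle u_j$. Then $|\det A|\le1$, and there is an orientation-preserving isometry $R:E\to E'$ with
\[
\sum c_j(1-|\xi_j|^2)+\sum c_j|\xi_j-A^*u_j|^2+|A-R|^2\le C(n)(1-\det A).
\]
\end{lemma}

\begin{proof}
We have $\sum c_j=n$ and $\sum c_j\langle\xi_j,A^*u_j\rangle=\sum c_j|A^*u_j|^2=|A|^2$. Hence the first two sums add up to $n-|A|^2$. Thus $|A|^2\le n$, and $|\det A|\le1$ by the arithmetic-geometric mean inequality. As all terms are bounded, we may assume $\det A\ge1/2$. Apply $2\log s\le s^2-1-(s-1)^2$ to the singular values $s_i$ of $A$ to get
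\[
n-|A|^2+\sum(s_i-1)^2\le-2\log\det A\le4(1-\det A).
\]
Take $R$ from the polar decomposition of $A$.
\end{proof}

\section{Transplanting differential forms}\label{se:transplant}

In this section $(M,g)$ is fixed, and no constant depends on $N$. We first decompose $g$ in the manner of Nash \cite{Nash}, using distance functions.

\begin{lemma}\label{le:nash}
There are a smooth embedding $\rho=(\rho_1,\dots,\rho_L):M\to\R^L$ with $|d\rho_j|\le1$, and smooth functions $c_j\ge0$, such that $|d\rho_j|=1$ where $c_j>0$, $g=\sum c_j\,d\rho_j^2$, and the $c_j\,d\rho_j^2$ span the symmetric $2$-tensors at every point.
\end{lemma}

\begin{proof}
On $\R^n$, the squares of the covectors $e_i$ and $e_i+e_j$, $i<j$, form a basis of the quadratic forms, and their sum is positive definite. So at each $x\in M$ there are unit covectors $u_j$ whose squares form a basis in which $g_x$ has positive coefficients. Each $u_j$ is the differential at $x$ of the distance to a nearby point. Composing this distance with a suitable function of slope in $[0,1]$, we get a smooth $1$-Lipschitz function $\rho_j$ on $M$ with $d_x\rho_j=u_j$ and $|d\rho_j|=1$ near $x$. Near $x$, the $d\rho_j^2$ still form a basis in which $g$ has smooth positive coefficients. Now use a finite partition of unity, and add the components of a $1$-Lipschitz smooth embedding, with $c_j=0$.
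\end{proof}

Fix $N$ and a number $\eps_F>\dF(M,N)$, and put $\eps=\eps_F+\max\{\Vol(N)-\Vol(M),0\}$. Given a linear map $J$ from forms on $M$ to forms on $N$, set $J'=*^{-1}J*$. By a \emph{copy} of a smooth form $\alpha$ on $M$ we mean one of the forms
\[
J\alpha,\qquad J'\alpha,\qquad dJ\gamma\ \text{ with }d\gamma=\alpha,\qquad\delta J'\gamma\ \text{ with }\delta\gamma=\alpha,
\]
where $\gamma$ is smooth.

\begin{proposition}\label{pr:copies}
There is a degree-preserving linear map $J$ such that all copies are bounded in $L^\infty$, and any copies $\tilde\alpha,\tilde\beta$ of $\alpha,\beta$ satisfy
\begin{equation}\label{eq:copies}
(\tilde\alpha,\tilde\beta)_N=(\alpha,\beta)_M+O(\eps).
\end{equation}
Moreover $(J\alpha,J'\beta)_N=(\alpha,\beta)_M+O(\eps_F)$. All bounds depend only on $M$ and on the $C^2$ norms of the smooth forms involved.
\end{proposition}

\begin{proof}
\emph{Step 1: a map from most of $N$ to $M$.}
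Embed $M$ and $N$ in $Z$ so that $\llbracket N\rrbracket-\llbracket M\rrbracket=U+\partial V$ with $\Mass(U)+\Mass(V)<\eps_F$. Extend each $\rho_j$ to a $1$-Lipschitz function on $Z$. Restricting to $N$, we obtain $\Phi:N\to\R^L$ with $|d\Phi_j|\le1$ almost everywhere. From now on we identify $M$ with $\rho(M)$. If $\Theta$ is an $n$-form on $\R^L$ with bounded Lipschitz coefficients, evaluating $U+\partial V$ on its pullback gives
\begin{equation}\label{eq:flat}
\int_N\Phi^*\Theta=\int_M\Theta+O(\eps_F).
\end{equation}

For $x\in M$ let $u_j=\nabla\rho_j(x)$, and define $A_x:\R^L\to T_xM$ by $A_xy=\sum c_j(x)y_ju_j$. By Lemma \ref{le:nash}, this is a projection onto $T_xM$. A tubular neighborhood $\mathcal O$ of $M$ with fibers in the directions $\ker A_x$ gives a smooth retraction $\Pi:\mathcal O\to M$ with $d\Pi_x=A_x$ for $x\in M$. A form $\alpha$ on $M$ has the smooth extension $\alpha^A(y):=A_{\Pi(y)}^*\alpha$ to $\mathcal O$.

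Let $r=\min\{\dist(\cdot,M)/r_0,1\}$, with $r_0$ so small that $\{r<1\}$ has compact closure in $\mathcal O$. We also write $r$ for $r\circ\Phi$. On $N':=\{r<1\}\subset N$, define
\[
F=\Pi\circ\Phi,\qquad A=A_{F(z)}\circ d\Phi_z:T_zN\to T_{F(z)}M.
\]
Then $dF=A+O(r)$ and $\Phi^*\alpha^A=A^*\alpha$. Lemma \ref{le:det} applies to $A$, with $\xi_j=d\Phi_j$.

\emph{Step 2: the defect.}
Put $e=1-(1-r)\det A$ on $N'$ and $e=1$ elsewhere. Since $|\det A|\le1$, we have $r\le e\le2$ and $1-\det A\le2e$. Applying \eqref{eq:flat} to $(1-r)\vol_M^A$ yields
\begin{equation}\label{eq:defect}
\int_Ne=\Vol(N)-\Vol(M)+O(\eps_F)\le C\eps.
\end{equation}
Applying it to $(1-r)\Theta$, and then using $r\le e$, we find for every smooth $n$-form $\Theta$ on $\mathcal O$ that
\begin{equation}\label{eq:flat2}
\int_{N'}\Phi^*\Theta=\int_M\Theta+O(\eps).
\end{equation}
In particular, for smooth $\phi:M\to\R$,
\begin{equation}\label{eq:functions}
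\int_{N'}\phi\circ F=\int_{N'}(\phi\circ F)\det A+O(\eps)=\int_M\phi+O(\eps).
\end{equation}

\emph{Step 3: the first-order change of the metric.}
Let $S=AA^*-\mathrm{Id}$. By Lemma \ref{le:det}, $|S|^2\le Ce$. We claim that for every smooth symmetric $2$-tensor $B$ on $M$,
\begin{equation}\label{eq:strain}
\int_{N'}\langle S,B\circ F\rangle=O(\eps).
\end{equation}
By the spanning property in Lemma \ref{le:nash}, it suffices to treat $B=\phi\,c_j\,u_j\otimes u_j$ with $\phi$ smooth. Put $w_j=\xi_j-A^*u_j$. Lemma \ref{le:det} gives $c_j(1-|\xi_j|^2)+c_j|w_j|^2\le Ce$, so that
\[
c_j\langle S,u_j\otimes u_j\rangle=c_j(|A^*u_j|^2-1)=-2c_j\langle w_j,A^*u_j\rangle+O(e).
\]
As $A$ is within $C\sqrt e$ of an orientation-preserving isometry, $*A^*u_j=A^*(*u_j)+O(\sqrt e)$. Therefore
\[
c_j\langle w_j,A^*u_j\rangle\vol_N=c_j\,w_j\wedge A^*(*u_j)+O(e).
\]
It follows that $\langle S,B\circ F\rangle\vol_N=-2\Phi^*\Theta+O(e)$, where
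\[
\Theta=((\phi c_j)\circ\Pi)\,\big(dy_j-(d\rho_j)^A\big)\wedge(*d\rho_j)^A.
\]
This form restricts to zero on $M$. So \eqref{eq:strain} follows from \eqref{eq:defect} and \eqref{eq:flat2}.

\emph{Step 4: the map $J$.}
Choose a smooth function $\chi$ on $\R^L$, equal to $1$ on $\{r\le1/2\}$ and compactly supported in $\{r<1\}$. Set $J\alpha=\Phi^*(\chi\,\Pi^*\alpha)$. Pullback by a Lipschitz map commutes with $d$ in the sense of distributions, and $e\ge1/2$ wherever $\chi\circ\Phi\ne1$. Hence
\begin{equation}\label{eq:J}
J\alpha=A^*\alpha+O(e)\ \text{ on }N',\qquad dJ\alpha=Jd\alpha+O(e)\ \text{ on }N,
\end{equation}
and $J\alpha=0$ outside $N'$. For $p$-forms $\alpha,\beta$,
\[
\langle A^*\alpha,A^*\beta\rangle=\langle\Lambda^p(\mathrm{Id}+S)\alpha,\beta\rangle=\langle\alpha,\beta\rangle\circ F+\langle S,B\circ F\rangle+O(|S|^2),
\]
with a smooth tensor $B$ that is bilinear in $\alpha,\beta$. By \eqref{eq:defect}, \eqref{eq:functions} and \eqref{eq:strain}, we get $(J\alpha,J\beta)=(\alpha,\beta)+O(\eps)$. The same follows for $(J'\alpha,J'\beta)$, because $*$ is an isometry. Next, \eqref{eq:flat} gives
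\[
(J\alpha,J'\beta)=\int_N\Phi^*\big(\chi^2\,\Pi^*(\alpha\wedge*\beta)\big)=(\alpha,\beta)+O(\eps_F).
\]
Finally, by \eqref{eq:J} every copy of $\alpha$ differs pointwise by $O(e)$ from $J\alpha$ or from $J'\alpha$. Together with \eqref{eq:defect}, this proves \eqref{eq:copies}.
\end{proof}

It follows from \eqref{eq:copies} that two copies of the same form are at distance $O(\sqrt\eps)$ in $L^2$.

\section{Persistence of eigenvalues}\label{se:persist}

\begin{proof}[Proof of Theorem \ref{th:main}]
We choose $\eps_F$ so that $\eps\le2ab/C$, where $C$ will be large. Below, $\omega$ is a unit vector in the relevant eigenspace of $M$, and the test form $w$ depends linearly on $\omega$.

Suppose first that $\lambda=0$. Apply \eqref{eq:glue} to $J\omega$ and $J'\omega$. Since $dJ\omega$ and $\delta J'\omega$ are copies of zero, we get
\[
\|dw\|^2+\|\delta w\|^2=O(\eps),\qquad\|w\|=1+O(\sqrt\eps).
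\]
By the min-max principle, $\lambda^p_m(N)=O(\eps)$, which is less than $b$ if $C$ is large.

For $\lambda=s^2$ with $s>0$, it suffices to treat coexact forms. Put $\eta=d\omega/s$, so that $\|\eta\|=1$ and $\delta\eta=s\omega$. Let $u$ be the coexact part of $J\omega$, and $v$ the exact part of $J'\eta$. The form $J\omega$ is within $O(\sqrt\eps)$ of the coexact form $\delta J'\eta/s$, since both are copies of $\omega$. Likewise, $J'\eta$ is within $O(\sqrt\eps)$ of the exact form $dJ\omega/s$. By Pythagoras,
\[
\|u\|^2=1+O(\eps),\qquad\|v\|^2=1+O(\eps).
\]
Consider $D=d+\delta$ on the sum of the coexact $p$-forms and the exact $(p+1)$-forms of $N$. It is self-adjoint, with eigenvalues $\pm\mu^p_k(N)^{1/2}$. We have $du=dJ\omega$, $\delta v=\delta J'\eta$ and $(du,v)=(dJ\omega,J'\eta)$. So by \eqref{eq:copies}, the form $w=u+v$ satisfies
\[
\|w\|^2=2+O(\eps),\qquad(Dw,w)=2s+O(\eps),\qquad\|Dw\|^2=2s^2+O(\eps).
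\]
Let $a'=\kappa a$ and $b'=\kappa b$, where $\kappa=\kappa(s)>0$ is so small that the interval $I=(s-a',s+b')$ is positive and its square lies in $(\lambda-a,\lambda+b)$. Then
\[
\big((D-s+a')w,(D-s-b')w\big)=-2a'b'+O(\eps),
\]
which is negative if $C$ is large. This quadratic form is thus negative definite on an $m$-dimensional space. It is nonnegative on the orthogonal complement of the eigenvectors of $D$ with eigenvalues in $I$, so there are at least $m$ such eigenvalues.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:upper}]
Apply Theorem \ref{th:main} to each eigenvalue of $M$ up to $\lambda^p_k(M)$. Fix $a$ smaller than half of the gaps between them, and take $b=C\eps/a$ (any small $b$ if $\eps=0$). There is an $\eps_1>0$ such that the resulting intervals are disjoint for $\eps\le\eps_1$, and the claim follows in this range.

For $\eps>\eps_1$, it suffices to show that $\lambda^p_k(N)\le C\Vol(N)^2$. Let $\omega$ be a unit vector in the span of the first $k$ eigenforms of $M$, and let $w=(1-P)J\omega+PJ'\omega$. All copies have norm at most $C\Vol(N)^{1/2}$. If $\eps_0$ is small, then by Proposition \ref{pr:copies}
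\[
\tfrac12\le(J\omega,J'\omega)=\big(w,PJ\omega+(1-P)J'\omega\big)\le C\Vol(N)^{1/2}\|w\|.
\]
Since $\|dw\|^2+\|\delta w\|^2\le C\Vol(N)$ by \eqref{eq:glue}, the min-max principle applies.
\end{proof}

\section{The possible limits of the spectrum}\label{se:limits}

In this section we show how to add one eigenvalue in a given degree without disturbing any of the others. By duality, we only need to consider degrees $p\le(n-1)/2$. Fix such a degree $q$, and let $l=n-1-q\ge\max\{q,1\}$. Put $\kappa_p=0$ for $p\ne q$. Put $\kappa_q=2$ if $q=l$ is even, and $\kappa_q=1$ otherwise.

\subsection{A family of metrics}
With $x\in\R^{q+1}$, let
\[
U=\{|x|<2\}\times S^l,\qquad U_1=\{|x|<1\}\times S^l.
\]
Let $f(x)$ be smooth, radial and nondecreasing in $|x|$, equal to $0$ for $|x|\le1/2$ and to $1$ for $|x|\ge1$. For $0<t\le1$ define
\[
h_t=dx^2+f_t(x)^2g_{S^l},\qquad f_t=t+(1-t)f.
\]
Let $\sigma$ be the volume form of $S^l$, normalized to have integral $1$. Let $\tau$ be a smooth $(q+1)$-form on $\R^{q+1}$ with integral $1$ and support in $\{|x|<1/2\}$.

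Embed $\overline U$ in the open unit ball $\mathbb B\subset\R^n$. Then $\tau$ extends by zero to a closed form on $\mathbb B$. Since $q+1<n$, we have $\tau=d\alpha$ for some $\alpha$ with compact support in $\mathbb B$. If $q=l$, we can change $\alpha$ by an exact form so that
\begin{equation}\label{eq:link}
\alpha=\alpha_0+\Lambda\sigma\quad\text{on }U_1,
\end{equation}
where $\alpha_0$ is a primitive of $\tau$ on $\R^{q+1}$. Up to sign, $\Lambda$ is the linking number of $\{x\}\times S^l$, $|x|=1$, with $\{0\}\times S^l$. \emph{If $q=l$ is odd, we choose the embedding so that $\Lambda\ne0$.} This is possible because composition with $(x,y)\mapsto(x-2\langle x,y\rangle y,\,y)$ changes the linking number by the degree of $y\mapsto x-2\langle x,y\rangle y$, which is $\pm2$ for odd $q$.

Identify $\mathbb B$ with a small ball $B_s\subset(M,g)$ of radius $s$, by rescaled normal coordinates at a fixed point. Let $0\le\chi\le1$ be a fixed cutoff function, equal to $1$ on $U_1$ and compactly supported in $U$, and set
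\[
g_{s,t}=(1-\chi)g+\chi s^2h_t.
\]
Uniformly in $s$ and $t$, this metric is at most $Cg$. It is comparable to $s^2h_t$ on $U$, comparable to $g$ outside $U_1$, and equal to $g$ outside $B_s$. In particular $|d_{g_{s,t}}-d_g|\le Cs$. By Lemma \ref{le:flat}, as $s\to0$ the manifolds $(M,g_{s,t})$ converge to $(M,g)$ without loss of volume and in the Gromov--Hausdorff sense, uniformly in $t$.

\subsection{Counting the new eigenvalues}

\begin{lemma}\label{le:interlace}
Let $g_i=g_{s_i,t_i}$ with $s_i\to0$. For $p\le(n-1)/2$ and all $k$,
\[
\liminf_{i\to\infty}\mu^p_{k+\kappa_p}(g_i)\ge\mu^p_k(g).
\]
If all $t_i=1$, this holds with $\kappa_p$ replaced by $0$.
\end{lemma}

\begin{proof}
Suppose that $\mu^p_{k+\kappa_p}(g_i)\le\mu$ along a subsequence. We have to show that $\mu^p_k(g)\le\mu$. Write $s=s_i$. Let $\omega$ lie in the span of the first $k+\kappa_p$ coexact eigenforms of $g_i$, and let $\eta=d\omega$. All objects below depend linearly on $\omega$.

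By Lemma \ref{le:poincare} and scaling, $\eta=a\tau+d\gamma$ on $U$, where $a=0$ unless $p=q$, and $\|\gamma\|_{L^2(U,g_i)}\le Cs\|\eta\|_{g_i}$. The form
\[
\eta'=\eta-a\tau-d(\chi\gamma)
\]
is exact on $M$, vanishes on $U_1$, and equals $\eta$ outside $B_s$. On $U\setminus U_1$ it equals $(1-\chi)\eta-d\chi\wedge\gamma$. Hence $\|\eta'\|_g\le C\|\eta\|_{g_i}$.

Let $\theta'$ be the $g$-coexact primitive of $\eta'$. It is closed on $U_1$. If $p\ge1$, then $\theta'=c\sigma+d\beta$ on $U_1$, where $c=0$ unless $p=q=l$. We take $\beta\in H^1$ and extend it with compact support in $U$. Estimating in the fixed metric $h_1$ and rescaling, we obtain
\[
\|c\sigma\|_{L^2(U,g)}+\|d\beta\|_g\le C\|\theta'\|_{L^2(B_s,g)}.
\]
If $p=0$, then $\theta'$ is constant on $U_1$, and we put $c=0$ and $d\beta=0$. In either case
\[
\theta:=\theta'-d\beta+a\alpha+\chi\gamma
\]
is a primitive of $\eta$ that equals $\theta'$ outside $B_s$.

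We now impose $\kappa_p$ linear conditions on $\omega$:
\begin{itemize}
\item $a=0$, if $p=q<l$;
\item $a=c=0$, if $p=q=l$ is even;
\item $c+a\Lambda=0$, if $p=q=l$ is odd.
\end{itemize}
Then $|a|\le C|c|$. By \eqref{eq:link}, on $U_1$ the form $\theta'-d\beta+a\alpha$ is zero, a constant function, or $a\alpha_0$. So it is pulled back from $\R^{q+1}$, and its $h_t$-norm there is at most its $h_1$-norm. Consequently
\begin{equation}\label{eq:small}
\|\theta\|_{L^2(B_s,g_i)}\le C\|\theta'\|_{L^2(B_s,g)}+Cs\|\eta\|_{g_i}.
\end{equation}
If $t_i=1$, we simply take $\eta'=\eta$ and $\theta=\theta'$, and \eqref{eq:small} holds without any condition.

We also require $\theta'$ to be orthogonal to the first $k-1$ coexact eigenforms of $g$. Some $\omega_i$ with $\|\omega_i\|_{g_i}=1$ satisfies all these conditions. The corresponding $\theta_i'$ are bounded in $H^1(M,g)$, so a subsequence converges in $L^2$ to a coexact form $\theta_\infty$, orthogonal to the same eigenforms. The right-hand side of \eqref{eq:small} then tends to zero, and
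\[
1=\|\omega_i\|_{g_i}\le\|\theta_i\|_{g_i}\to\|\theta_\infty\|_g.
\]
Outside the shrinking balls, $d\theta'_i=d\omega_i$ and $g_i=g$. So $\|d\theta_\infty\|_g^2\le\mu$ by weak lower semicontinuity, and hence $\mu^p_k(g)\le\mu$.
\end{proof}

\begin{proposition}\label{pr:insert}
Let $\nu>0$ be different from all $\mu^q_k(g)$. There is a choice of $t=t(s)$ such that, as $s\to0$ and for each $p\le(n-1)/2$, the sequence $(\mu^p_k(g_{s,t}))_k$ converges termwise to the sequence obtained from $(\mu^p_k(g))_k$ by inserting $\kappa_p$ copies of $\nu$.
\end{proposition}

\begin{proof}
Let $k-1$ be the number of terms $\mu^q_j(g)$ below $\nu$, and let $s$ be small. By Lemma \ref{le:interlace}, $\mu^q_k(g_{s,1})>\nu$. By Theorem \ref{th:main}, for every $t$ at least $k-1$ of the $\mu^q_j(g_{s,t})$ lie in $(\mu^q_1(g)/2,\nu)$.

Keep $s$ fixed and let $t\to0$. Then $\|\tau\|^2_{g_{s,t}}=O(t^l)$. On the other hand, the coexact primitive of $\tau$ has integral $1$ over each sphere $\{|x|=R\}\times\{y\}$ with $1<R<2$. There the metric does not depend on $t$, so the norm of this primitive is bounded below. Thus $\mu^q_1(g_{s,t})\to0$, and $\mu^q_k(g_{s,t})<\nu$ for small $t$. By continuity, there is a $t(s)$ with $\mu^q_k(g_{s,t(s)})=\nu$. If $\kappa_q=2$, this eigenvalue has even multiplicity.

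Along $t=t(s)$, the eigenvalues of $g$ are approximated with their multiplicities by Theorem \ref{th:main}, and $\nu$ occurs at least $\kappa_p$ times. Lemma \ref{le:interlace} leaves no room for any further bounded eigenvalue.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:limits}]
Conditions (b) and (c) hold on every manifold and pass to the limit. If $\lambda<\nu^p_K$, then for large $i$ the eigenvalues of $M_i$ near $\lambda$ have index less than $K$. So (a) follows from Theorem \ref{th:main}.

Conversely, assume (a)--(c) and fix $K$. By (a), the numbers $\nu^p_1,\dots,\nu^p_K$ are the first $K$ terms of a sequence obtained from $(\mu^p_k(M))_k$ by finitely many insertions: insert the surplus terms below $\nu^p_K$, and $2K$ copies of $\nu^p_K$. In the situation of (c), the insertions come in equal pairs. Carry them out one at a time, for all $p\le(n-1)/2$, by applying Proposition \ref{pr:insert} to the metric obtained in the previous step. Each time, perturb the number to be inserted so that it is positive and not yet an eigenvalue.

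All errors can be made arbitrarily small. We obtain a metric that is within $1/K$ of $g$ in volume, intrinsic flat distance and Gromov--Hausdorff distance, and has $|\mu^p_k-\nu^p_k|<1/K$ for $k\le K$. The remaining degrees follow from (b). Let $K\to\infty$.
\end{proof}

\section{Semicontinuity for integral current spaces}\label{se:singular}

\subsection{Min-max values for forms}
Let $(X,d,T)$ be a nonzero $n$-dimensional integral current space with $\partial T=0$. Almost everywhere, $X$ has an approximate tangent space, which is normed and is oriented by $T$, and Lipschitz functions have tangential differentials \cite{AKr,AK}. Let $g$ be the inner product whose unit ball is the John ellipsoid, that is, the largest ellipsoid in the unit ball of the tangent space. Let $\mm$ be the volume measure of $g$, weighted by the multiplicity of $T$. It is comparable to $\|T\|$, and
\[
T(f_0,\dots,f_n)=\int f_0\,{*}(df_1\wedge\dots\wedge df_n)\,d\mm.
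\]
Since $|df|_g\le|df|\le\Lip(f)$, where $|df|$ is the dual norm used in \cite{Por}, we have $\|T\|\le\mm$.

A \emph{Lipschitz form} is a finite sum of terms $f_0\,df_1\wedge\dots\wedge df_p$ with bounded Lipschitz $f_j$. These forms are dense in the space of $L^2$ forms defined by $g$ and $\mm$. Because $\partial T=0$, they satisfy $T(d\alpha\wedge\beta)=\pm T(\alpha\wedge d\beta)$. Hence $d$ is well defined and closable, and we denote its closure by $d$ as well. Let $\mathcal D^p$ be the space of $p$-forms $\omega$ such that $\omega$ and $*\omega$ lie in the domain of $d$. We define
\[
\lambda^p_k(X):=\inf_{\substack{V\subset\mathcal D^p\\ \dim V=k}}\ \sup_{\omega\in V\setminus\{0\}}\frac{\|d\omega\|^2+\|d{*\omega}\|^2}{\|\omega\|^2},
\]
with $\inf\emptyset=\infty$. The space $\mathcal D^0$ is the Sobolev space of \cite{Por}. The proof below shows that $\mm=\|T\|$ in the situation of Theorem \ref{th:singular}. So $\lambda^0_{k+1}(X)$ is at most the $k$th min-max value of \cite{Por}, if the supremum there is taken, as here, over the span of the test functions.

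\subsection{Proof of Theorem \ref{th:singular}}
Embed all spaces in one $Z$ so that $\llbracket M_i\rrbracket\to T$ weakly. Then $\partial T=0$. Fix finitely many Lipschitz forms on $X$, written in terms of a finite family of functions $f$. Let $\eta>0$. Constants will not depend on $\eta$ or $i$, and $o(1)$ refers to $\eta\to0$.

We use the standard decomposition of a rectifiable current (\cite[Lemma 4]{Kir}, \cite[Theorem 4.5]{AK}, and \cite[Lemma 6.1]{Por}). It provides finitely many disjoint compact sets $K_\ell$ of diameter at most $\eta$, with $\mm(X\setminus\bigcup K_\ell)<\eta$, such that:
\begin{itemize}
\item there is a positively oriented chart $\pi_\ell:K_\ell\to\R^n$ that is $(1+\eta)$-bi-Lipschitz for some norm $\|\cdot\|_\ell$;
\item on $K_\ell$, each $f$ is an affine function of $\pi_\ell$ plus an $\eta$-Lipschitz function.
\end{itemize}
We normalize so that the John ellipsoid of $\|\cdot\|_\ell$ is the Euclidean ball. The linear parts of the affine functions are then uniformly bounded. The John ellipsoid depends continuously on the norm, so $d\pi_\ell$ is uniformly within $o(1)$ of an isometry from $g$ to the Euclidean metric.

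By John's theorem \cite{Ball}, for each $\ell$ there are unit vectors $u_j$ and numbers $c_j>0$ with $\sum c_j\,u_j\otimes u_j=\mathrm{Id}$ and $|\langle u_j,\cdot\rangle|\le\|\cdot\|_\ell$. Extend $\langle u_j,\pi_\ell\rangle$ to a $(1+\eta)$-Lipschitz function $\rho_j$ on $Z$. Then $\hat\pi_\ell=\sum c_j\rho_ju_j$ extends $\pi_\ell$, and Lemma \ref{le:det} applies on $M_i$ to $A_\ell=(1+\eta)^{-1}d\hat\pi_\ell$.

Each $f$ has an extension $f_\ell$ from $K_\ell$ to $Z$ that is an affine function of $\hat\pi_\ell$ plus an $\eta$-Lipschitz function. Let $\tilde f$ be a fixed bounded Lipschitz extension of $f$ from $X$. Choose $r\le\eta$ so that the $2r$-neighborhoods of the $K_\ell$ are disjoint. Let $\zeta_\ell$ be a $1/r$-Lipschitz cutoff, equal to $1$ on the $r$-neighborhood and $0$ outside the $2r$-neighborhood. Since $|f_\ell-\tilde f|\le C\dist(\cdot,K_\ell)$, the functions
\[
\hat f=\tilde f+\sum_\ell\zeta_\ell\,(f_\ell-\tilde f)
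\]
are uniformly bounded and uniformly Lipschitz. Replacing every $f$ by $\hat f$ turns each of our forms $\alpha$ into a form $\hat\alpha$ on $M_i$, and this operation commutes with $d$. There are uniformly bounded constant forms $\alpha_\ell$ on $\R^n$ such that $\alpha=\pi_\ell^*\alpha_\ell+O(\eta)$ on $K_\ell$, and $\hat\alpha=A_\ell^*\alpha_\ell+O(\eta)$ on the part of $M_i$ within distance $r$ of $K_\ell$.

Let $0\le\chi_\ell\le1$ be Lipschitz, equal to $1$ on $K_\ell$ and supported in its $r$-neighborhood. By weak convergence,
\[
\int_{M_i}\chi_\ell\det A_\ell\to m_\ell:=(1+\eta)^{-n}T(\chi_\ell,\hat\pi_\ell),\qquad\text{and}\qquad\sum_\ell|m_\ell-\mm(K_\ell)|=o(1).
\]
The function $e=1-\sum\chi_\ell\det A_\ell$ is nonnegative on $M_i$, and
\[
\lim_{i\to\infty}\int_{M_i}e=\Mass(T)-\mm(X)+o(1).
\]
Since $\|T\|\le\mm$, it follows that $\mm=\|T\|$ and that this limit is $o(1)$. By Lemma \ref{le:det},
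\[
\langle\hat\alpha,\hat\beta\rangle=\sum_\ell\langle\alpha_\ell,\beta_\ell\rangle\,\chi_\ell\det A_\ell+O(\eta+\sqrt e),
\]
and similarly with $*^{-1}\hat\beta$ in place of $\hat\beta$ when the degrees are complementary. Integrating, we obtain
\begin{equation}\label{eq:gram}
\begin{aligned}
\limsup_i|(\hat\alpha,\hat\beta)_{M_i}-(\alpha,\beta)_X|&=o(1),\\
\limsup_i|(\hat\alpha,*^{-1}\hat\beta)_{M_i}-(\alpha,*^{-1}\beta)_X|&=o(1).
\end{aligned}
\end{equation}

Now let $V\subset\mathcal D^p$ have dimension $k$. For each $\omega$ in a basis of $V$, choose Lipschitz forms $\alpha$ and $\gamma$ close to $\omega$ and $*\omega$ in the graph norm of $d$, and extend linearly. Apply \eqref{eq:glue} on $M_i$ to $\hat\alpha$ and $*^{-1}\hat\gamma$. The resulting form $w$ satisfies
\[
\|dw\|=\|d\hat\alpha\|,\qquad\|\delta w\|=\|d\hat\gamma\|,\qquad\|w-\hat\alpha\|\le\|\hat\alpha-*^{-1}\hat\gamma\|.
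\]
Choose first the approximations close, then $\eta$ small, and then $i$ large. By \eqref{eq:gram}, the numbers $\|w\|$, $\|dw\|$, $\|\delta w\|$ are then as close as we wish to $\|\omega\|$, $\|d\omega\|$, $\|d{*\omega}\|$, uniformly on the unit sphere of $V$. The min-max principle on $M_i$ finishes the proof. \qed

\section{Examples}\label{se:examples}

\subsection{Example: rescaling}
Let $N=(M,(1-t)^2g)$ with $t>0$ small. Lemma \ref{le:flat} with $W=M$ gives $\eps(M,N)\le Ct$, while all eigenvalues are multiplied by $(1-t)^{-2}$. So for every $M$ and every positive eigenvalue, the linear rate in Corollary \ref{co:upper} is optimal.

\subsection{Example: a resonating bubble}
A small bubble whose own frequency is close to $\lambda$ pushes one eigenvalue away from $\lambda$. This shows that condition \eqref{eq:ab} cannot be weakened.

\begin{proposition}\label{pr:sharp}
Let $\lambda>0$ be an eigenvalue on the functions of a surface $(\Sigma,g)$. Let $M=\Sigma\times Y$, where $Y$ is a flat $(n-2)$-torus with first positive eigenvalue above $\lambda+1$, or a point if $n=2$. There is a $c>0$ such that for all sufficiently small $a,b>0$ there is an $N$ with $ab\ge c\,\eps(M,N)$ and the following property. In every degree, the number of eigenvalues of $N$ in $(\lambda-a,\lambda+b)$ is less than the multiplicity of $\lambda$ on $M$.
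\end{proposition}

\begin{proof}
Let $E$ be the $\lambda$-eigenspace of $\Sigma$, let $m=\dim E$, and let $x_0$ be a point where some element of $E$ is nonzero. Let $\psi=\psi_r$ be smooth and supported in $B_r(x_0)$, with $\int\psi=1$ and $0\le\psi\le Cr^{-2}$, depending continuously on $r$. We take
\[
N=\Sigma'\times Y,\qquad\Sigma'=(\Sigma,(1+v\psi)g),\qquad v=Kab,
\]
with a large constant $K$. Outside $B_r(x_0)$, distances change by at most $Cr$, so $\eps(M,N)\le C(v+r)$ by Lemma \ref{le:flat}. On $p$-forms of $M$ or $N$, the spectrum in $(0,\lambda+1)$ is that of the functions on the surface, repeated $\binom np$ times. It thus suffices to choose $r\le Cv$ so that $\Sigma'$ has fewer than $m$ eigenvalues in $(\lambda-a,\lambda+b)$.

The Rayleigh quotient of $\Sigma'$ is $\|du\|^2/(\|u\|^2+v\int\psi u^2)$, with norms taken on $\Sigma$. By the Poincar\'e inequality on $B_r(x_0)$,
\[
0\le\int\psi u^2-(\psi,u)^2\le C\|du\|^2.
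\]
Replacing $\int\psi u^2$ by $(\psi,u)^2$ therefore moves bounded eigenvalues by $O(v)$, which is less than $\min\{a,b\}$ for small $a,b$. The modified eigenvalue problem is
\begin{equation}\label{eq:rankone}
\Delta u=\mu\big(u+v(\psi,u)\psi\big),
\end{equation}
and we will show that it has only $m-1$ eigenvalues in $[\lambda-2a,\lambda+2b]$.

Let $\psi_E$ be the projection of $\psi$ onto $E$. For small $r$, $\|\psi_E\|$ is bounded below by a positive constant. If $\mu=\lambda$, pairing \eqref{eq:rankone} with $\psi_E$ gives $(\psi,u)=0$. So $\lambda$ has multiplicity exactly $m-1$. Any other eigenvalue $\mu=\lambda+x$ near $\lambda$ satisfies $\mu v\,(\psi,(\Delta-\mu)^{-1}\psi)=1$, that is,
\begin{equation}\label{eq:secular}
x\big(\mu vG_r(\mu)-1\big)=\mu v\|\psi_E\|^2,\qquad G_r(\mu):=\sum_{\lambda_j\ne\lambda}\frac{(\psi,\phi_j)^2}{\lambda_j-\mu}.
\end{equation}
Here $(\phi_j)$ is an orthonormal eigenbasis of $\Sigma$, with eigenvalues $\lambda_j$.

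In dimension two, $\psi$ is bounded in $H^{-2}$. So $G_r'$ is uniformly bounded near $\lambda$, and
\[
G_r(\lambda)\le C\|\psi\|_{H^{-1}}^2\le C\|\psi\|_{H^{-2}}\|\psi\|\le C/r.
\]
A Dirac mass does not lie in $H^{-1}$, so $G_r(\lambda)\to\infty$ as $r\to0$ by Fatou's lemma. Suppose that $a\ge b$. By continuity, we can choose $r$ with $\lambda vG_r(\lambda)=1+4a/\lambda$, and then $r\le Cv$. For small $a,b$, the left-hand side of \eqref{eq:secular} equals $x(4a+\vartheta x)/\lambda$ with $0\le\vartheta\le2$. On $[-2a,2b]$ this is at most $16ab/\lambda$, which is less than the right-hand side if $K$ is large. So there is no further eigenvalue. If $a<b$, the same argument works with $\lambda vG_r(\lambda)=1-4b/\lambda$.
\end{proof}

\appendix

\section{A weighted Poincar\'e inequality}

We use the notation of Section \ref{se:limits}, and write $\|\cdot\|_t$ for the norm of $L^2(U,h_t)$.

\begin{lemma}\label{le:poincare}
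Let $p\le(n-1)/2$ and $0<t\le1$. Every smooth exact $(p+1)$-form $\eta$ on $\overline U$ can be written as $\eta=a\tau+d\gamma$, where $a\in\R$ and $\gamma$ depend linearly on $\eta$, $a=0$ unless $p=q$, and $\|\gamma\|_t\le C\|\eta\|_t$ with $C$ independent of $t$.
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to the base.}
Let $H$ be the fiberwise projection onto the harmonic forms of the unit sphere $S^l$. Let $K$ be the fiberwise operator $\delta\Delta^{-1}(1-H)$, with signs chosen so that $dK+Kd=1-H$. On forms of degree $j$ along the fibers, $\|\cdot\|_t^2$ is the squared $h_1$-norm with weight $f_t^{l-2j}$. Since $K$ lowers $j$ by one and $f_t\le1$, both $H$ and $K$ are bounded uniformly in $t$. We have
\[
\eta=dK\eta+\eta_0+\eta_1\wedge\sigma,
\]
where $\eta_0$ and $\eta_1$ are exact forms on $\{|x|<2\}$. With the weight $w=f_t^l$,
\[
\int|\eta_0|^2w\,dx+\int|\eta_1|^2w^{-1}dx\le C\|\eta\|_t^2.
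\]

\emph{Step 2: the form $\eta_1$.}
It is exact of degree $p+1-l\le1$. So either it vanishes, or $p=l$ and $\eta_1=d\phi$ for a function $\phi$. Normalize $\phi$ to have mean zero on $\{|x|<1/2\}$. Then $\int_{|x|<R}\phi^2\le C\int_{|x|<R}|d\phi|^2$ uniformly for $1/2\le R\le2$. The weight $w^{-1}$ is a positive superposition of the indicator functions of these balls. Hence $\|\phi\sigma\|_t\le C\|\eta\|_t$, and $\phi\sigma$ is a primitive of $\eta_1\wedge\sigma$.

\emph{Step 3: the form $\eta_0$.}
It vanishes if $p>q$, so let $p\le q$. On the shell $\{1<|x|<2\}$ we have $w=1$. Take an $H^1$ primitive of $\eta_0$ there, and extend it to a form $\gamma_1$ on the ball with $\|\gamma_1\|_{H^1}\le C\|\eta\|_t$. Then $\xi=\eta_0-d\gamma_1$ vanishes on the shell and extends by zero to a closed form on $\R^{q+1}$. Since $w\le1$, we have $\|\xi\|_{L^2(w)}\le C\|\eta\|_t$.

Let $\Psi_R(x)=Rx$. By Cartan's formula,
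\[
\xi=\Psi_2^*\xi-d\gamma_2,\qquad\gamma_2=\int_1^2\Psi_R^*(\iota_x\xi)\,\frac{dR}{R},
\]
where $\iota_x$ is contraction with the radial vector field $x$. Because $w(x)\le w(Rx)$ for $R\ge1$, the $L^2(w)$ norms of $\gamma_2$ and $\Psi_2^*\xi$ are at most $C\|\eta\|_t$.

The closed form $\Psi_2^*\xi$ is supported in $\{|x|\le1/2\}$, where $w$ is constant. Let $a$ be its integral if $p=q$, and $a=0$ otherwise. Then $\Psi_2^*\xi-a\tau$ is trivial in the relative cohomology of this ball. It therefore has a primitive $\gamma_3$ supported in the ball, with $\|\gamma_3\|_{L^2}\le C\|\Psi_2^*\xi\|_{L^2}$, and the same bound holds in $L^2(w)$. The lemma follows with
\[
\gamma=K\eta+\phi\sigma+\gamma_1-\gamma_2+\gamma_3,
\]
where the terms that do not arise are omitted.
\end{proof}

\end{document}
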